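\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cl}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ii}{\mathrm i}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\title{\bf Effective Maxwell's equations in random microstructures:\\ opacity at the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

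\begin{document}
\maketitle

\begin{abstract}
We homogenize the time harmonic Maxwell equations in a random network of perfectly conducting bars. The law of the network has the symmetries of the cubic lattice and a finite range of dependence, and is otherwise arbitrary. There are exactly two outcomes. If cluster diameters have exponential tails, the effective medium is a dielectric. In every other case it is a perfect mirror. For independent bars of density $p$, waves therefore propagate if and only if $p<p_c$. The critical medium is opaque, although all its conductors are finite. We also prove that the effective permittivity diverges as $p\uparrow p_c$, as predicted in the 1970s, and that it does so faster than any power of $|\log(p_c-p)|$.
\end{abstract}

\section{Introduction}

Our subject is the transmission of light through a fine, disordered mixture of metal and void. The metal is a perfect conductor that occupies a random set $\Sigma_\eta$ with microscopic length $\eta>0$. In units with $\eps_0=\mu_0=1$, the fields at frequency $\omega\in\C\setminus\{0\}$ satisfy
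\begin{subequations}\label{max}
\begin{align}
\curl E^\eta&=\ii\omega H^\eta&&\text{in }\Omega,\label{far}\\
\curl H^\eta&=-\ii\omega E^\eta+f&&\text{in }\Omega\setminus\overline{\Sigma}_\eta,\label{amp}\\
E^\eta&=H^\eta=0&&\text{in }\Sigma_\eta.
\end{align}
\end{subequations}
Which microstructures let waves pass as $\eta\to0$, and which equations do these waves obey? For periodic conductors, Schweizer and Urban \cite{SU} related these questions to topology: a component of the effective electric field is suppressed when the conductor runs to infinity in the corresponding direction.

For random conductors the analogous property is percolation, and it does not give the right criterion. We show that in three dimensions finite wires on all length scales already expel the whole field. This applies in particular at the percolation threshold.

\subsection{Geometry and assumptions}\label{sec:geo}

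Every edge $(x,i)=[x,x+e_i]$ of $\Z^3$ is either open or closed. Distances and diameters refer to the maximum norm. We assume that the law $\PP$ of the configuration has two properties:
\begin{itemize}
\item[(A1)] It is invariant under translations by $\Z^3$ and under the symmetries of the cube.
\item[(A2)] For some $r_0\ge1$, any two sets of edges at distance larger than $r_0$ are independent.
\end{itemize}
A \emph{cluster} is a connected component of the graph of open edges; isolated vertices count as clusters. With $K=[-\frac14,\frac14]^3$, the conductor is
\[
\Sigma=\bigcup_{x\in\Z^3}(x+K)\ \cup\bigcup_{e\text{ open}}(e+K).
\]
Each cluster $\cl$ gives one component $\Sigma_\cl$, and different components have distance at least $1/2$.

Let $\Omega\subset\R^3$ be open. The sample is a bounded Lipschitz domain $R\subset\subset\Omega$, and $\Sigma_\eta=R\cap\eta\Sigma$. The source $f\in L^2(\Omega;\C^3)$ vanishes in $R$. Solutions are $L^2$-fields, and \eqref{amp} is tested with all compactly supported $\phi\in H(\curl,\Omega)$ that vanish on $\Sigma_\eta$. Like \cite{SU}, we consider sequences of solutions with bounded energy, so that we may assume
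\begin{equation}\label{weak}
E^\eta\weak E,\qquad H^\eta\weak H\qquad\text{in }L^2(\Omega;\C^3).
\end{equation}
For $\operatorname{Im}\omega>0$ we prove this convergence (Corollary~\ref{cor:damp}). For real $\omega$ the energy bound is a hypothesis.

\subsection{Main results}

We call $\PP$ \emph{subcritical} if the cluster $\cl_0$ of the origin satisfies $\PP(\diam\cl_0\ge t)\le Ce^{-ct}$ for some $C,c>0$ and all $t$. Theorem~\ref{thm:main} gives the almost sure limit for every law with (A1)--(A2). If $\PP$ is subcritical, the sample behaves like a dielectric with constants $1\le\eps_\eff<\infty$ and $0<\mu_\eff\le1$. If $\PP$ is not subcritical, then
\begin{equation}\label{zero}
E=H=0\qquad\text{in }R,
\end{equation}
and the sample reflects like a solid perfect conductor.

Suppose now that edges are open independently with probability $p$, and let $p_c$ be the percolation threshold. Then \eqref{zero} holds for all $p\ge p_c$, and
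\begin{equation}\label{rate}
c\exp\Big(c\sqrt{|\log(p_c-p)|}\Big)\le\eps_\eff(p)<\infty\qquad\text{for all }p<p_c;
\end{equation}
see Theorem~\ref{thm:bern}. The expected behaviour is a power of $p_c-p$. We do not obtain a power law unconditionally. We prove a power lower bound under the standard hypothesis that critical annulus crossing probabilities stay away from one. Statements \eqref{zero} and \eqref{rate} need no such hypothesis.

\subsection{Literature}

On the side of Maxwell's equations, the closest work is \cite{SU}. Periodic perfect conductors are also treated in \cite{LS,OSUV,PSU}, and thin periodic layers in \cite{SW}. For random media with bounded coefficients see \cite{BSY,JKO,NVW}. Random inclusions of infinite conductivity or stiffness have been homogenized for scalar, elastic and Stokes equations \cite{DG,GG,JKO}, under conditions that separate the inclusions or limit the size of their clusters. Our subcritical result is a counterpart of these theorems for Maxwell's equations. Our main contribution concerns the remaining laws and the approach to them.

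The divergence of the dielectric constant at the percolation threshold was predicted by Efros and Shklovskii \cite{ES}, Straley \cite{St}, and Bergman and Imry \cite{BI}. It is equivalent to the divergence of the conductivity of a mixture of normal conductors and superconductors. In the plane, duality turns this into the problem of conductors and insulators, for which rigorous bounds go back to \cite{CC,Ke}; see \cite{GHL} for that problem in high dimensions. No such duality is available in three dimensions, and we know of no earlier proof of the divergence there.

It was shown in 2026 that critical percolation on $\Z^3$ has no infinite cluster \cite{Lean,OA}; see also \cite{Go}. We use this theorem only to interpret our result. Lower bounds for the capacity of random curves under crossing hypotheses are due to Aizenman and Burchard \cite{ABu}. The role of such hypotheses in percolation is studied in \cite{BCKS}.

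\subsection{Methods and organization}

A wire of length $2^n$ in $\R^3$ has capacity at least of order $2^n/n$. One such wire per cube of side $2^n$ should thus add an amount of order $1/n$ to the permittivity. We show that the contributions of different scales are almost orthogonal. The divergence of $\sum1/n$ then yields \eqref{zero}.

For \eqref{rate} we count disjoint crossings of annuli. If there are many, they short-circuit the medium directly. If there are few, then on many scales there are locally connected clusters of dimension larger than one, and each such scale improves the estimate by a fixed factor. We borrow the subadditive Neumann quantity and the multiscale Poincar\'e inequality from quantitative homogenization \cite{AK,AKM}, and we use the tightness theorem of Hutchcroft \cite{Hu}. The subcritical limit is derived with Tartar's oscillating test functions.

Section~\ref{sec:prelim} provides a trace inequality and constructs wires and thick clusters. Section~\ref{sec:cell} analyses the cell problems. The effective system is derived in Section~\ref{sec:eff}, and Section~\ref{sec:ex} treats examples. The letters $C,c$ denote positive constants that may change from line to line, and $\|\cdot\|_s$ is the norm of $L^s(\PP)$.

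\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Cubes and a trace inequality}

An \emph{$n$-cube} is a set $Q=z+\{0,\dots,2^n-1\}^3$ with $z\in\Z^3$. For $0\le m\le n$, let $\DD_m(Q)$ be its partition into $m$-cubes. We write $(g)_Q$ for the average of $g$ over $Q$, and $\|g\|_Q=(|g|^2)_Q^{1/2}$. The function $P_mg$ is obtained by averaging $g$ on each cube of $\DD_m(Q)$. The discrete gradient is $D_iu(x)=u(x+e_i)-u(x)$, and $D^*$ is its adjoint.

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $Q$ be an $n$-cube and $\alpha\in[1,2]$. Let $\nu$ be a probability measure on $Q$ with $\nu(Q')\le A2^{-\alpha(n-m)}$ for all $m\le n$ and $Q'\in\DD_m(Q)$. Then, for all $v\colon\Z^3\to\R$,
\[
\int|v-(v)_Q|\,d\nu\le CA^{1/2}2^n\sum_{l=0}^n2^{-(\alpha-1)(n-l)/2}\|P_lDv\|_Q .
\]
\end{lemma}

\begin{proof}
Let $Q'$ and $Q''=Q'+2^me_i$ be two children of $\hat Q\in\DD_{m+1}(Q)$. Then
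\[
(v)_{Q''}-(v)_{Q'}=2^{-3m}\sum_{x\in Q'\cup Q''}g(x)D_iv(x),
\]
where $g$ is a $1$-Lipschitz tent function of $x_i$ with $0\le g\le2^m$. Write $g=P_mg+\sum_{l<m}(P_lg-P_{l+1}g)$. The term with index $l\le m$ is constant on the cubes of $\DD_l(Q)$ and bounded by $2^{l+1}$. Comparing the children of $\hat Q$ with each other, we get
\[
|(v)_{Q'}-(v)_{\hat Q}|\le C\sum_{l\le m}2^l(|P_lDv|)_{\hat Q}.
\]
Summation over the cubes containing a given point yields
\[
\int|v-(v)_Q|\,d\nu\le C\sum_{0\le l<m\le n}2^l\sum_{\hat Q\in\DD_m(Q)}\nu(\hat Q)\,(|P_lDv|)_{\hat Q}.
\]
By Cauchy--Schwarz, the inner sum is at most $A^{1/2}2^{(3-\alpha)(n-m)/2}\|P_lDv\|_Q$. Now sum over $m>l$.
\end{proof}

\subsection{Wires on all scales}

Let $\Lambda_n=[-2^n,2^n]^3\cap\Z^3$, and let $\partial\Lambda_n$ be the set of its points of norm $2^n$. Let $Z_n$ be the maximal number of edge-disjoint open paths in $\Lambda_{n+1}$ from $\Lambda_n$ to $\partial\Lambda_{n+1}$. The following finite-size criterion is standard.

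\begin{lemma}[Existence of wires]\label{lem:wire}
If $\PP$ is not subcritical, then $\PP(Z_n\ge1)\ge c_0$ whenever $2^n\ge r_0$, with an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
Mark $z\in\Z^3$ if the translate of $\{Z_n\ge1\}$ by $2^nz$ occurs. Marks at mutual distance at least $6$ are independent. If $\diam\cl_0\ge t2^n$ with $t\ge5$, then every $z$ for which $2^nz+\Lambda_n$ meets $\cl_0$ is marked. This gives a self-avoiding path of at least $t/2-1$ marked sites, starting at $0$, with steps of norm one. There are at most $26^j$ such paths with $j$ sites, and each is marked with probability at most $\PP(Z_n\ge1)^{j/11^3}$. Hence $\PP$ is subcritical if $\PP(Z_n\ge1)$ is small enough.
\end{proof}

\subsection{Thick clusters at the threshold}

In this subsection the edges are independent and $p=p_c$. We recall three facts.
\begin{itemize}
\item[(F1)] If $Z$ is the maximal number of edge-disjoint open paths between two disjoint vertex sets of a finite graph, then $\PP(Z\ge j)\le\PP(Z\ge1)^j$ by the BK inequality \cite{BK}. Hence $\|Z\|_2\le2/\PP(Z=0)$.
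\item[(F2)] $\PP(0\leftrightarrow\partial\Lambda_n)\ge c2^{-n}$. Indeed, Hammersley's bound gives $\sum_{x\in\partial\Lambda_{n+2}}\PP(0\leftrightarrow x)\ge1$ (see \cite{Gr}), and each term is at most $\PP(0\leftrightarrow\partial\Lambda_n)^2$.
\item[(F3)] On any subgraph of $\Z^3$, let $X=\max_\cl|\cl\cap\Lambda|$ for a finite vertex set $\Lambda\ne\emptyset$. Let $M$ be the least integer with $\PP(X\ge M)\le1/e$. Then $\PP(X\ge tM)\le e^{-t/9}$ for $t\ge1$ \cite[Theorem 2.2]{Hu}.
\end{itemize}
Since $M\le4\EE X$, (F3) and the Paley--Zygmund inequality give, with absolute constants,
\begin{equation}\label{tight}
\PP(X\ge t\EE X)\le e^{-t/36}\ \ (t\ge4),\qquad\|X\|_2\le C\EE X,\qquad\PP(X\ge\tfrac12\EE X)\ge c_1 .
\end{equation}
We measure the number of crossings up to scale $2^N$ by
\[
\kappa_N=2+\max_{n\le N}\|Z_n\|_2 .
\]

\begin{definition}[Thick cluster]
Let $A\ge1$ and $m\le n$. A cluster $\cl$ of the graph $\Lambda_n$ is \emph{$m$-thick} if it meets $\Lambda_m$ and the uniform probability measure $\nu_\cl$ on $\cl\cap\Lambda_m$ satisfies $\nu_\cl(Q')\le A2^{-4(m-l)/3}$ for all $l\le m$ and all $l$-cubes $Q'$.
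\end{definition}

\begin{proposition}[Existence of thick clusters]\label{prop:thick}
There are constants $A,C,c$ such that for every $N$ there is an integer $1\le T\le C\log\kappa_N$ with the following property. If $N\ge CT$, then for at least $N/40$ indices $n\le N$ there exists $m\in[n-T,n]$, $m\ge N/100$, such that $\Lambda_n$ has an $m$-thick cluster with probability at least $c$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_N$. For $m\le n\le\infty$, let $X(m,n)$ be the maximum of $|\cl\cap\Lambda_m|$ over the clusters of the graph $\Lambda_n$, where $\Lambda_\infty=\Z^3$. Put
\[
M(m,n)=\EE X(m,n),\qquad W(n)=\max_{m\le n}2^{-3m/2}M(m,n).
\]
The function $W$ is nondecreasing, and $1\le W(n)\le27\cdot2^{3n/2}$.

\emph{Step 1: Two bounds.} Let $m\le N$. At most $Z_m$ clusters of $\Lambda_{m+1}$ meet both $\Lambda_m$ and $\partial\Lambda_{m+1}$. A cluster of $\Lambda_{m+1}$ that avoids $\partial\Lambda_{m+1}$ is a cluster of $\Z^3$. Hence $X(m,\infty)\le(1+Z_m)X(m,m+1)$. Moreover, $Z_mX(m,m+1)$ bounds the number of points of $\Lambda_m$ joined to $\partial\Lambda_{m+1}$. By (F2), this number has mean at least $c4^m$. Cauchy--Schwarz and \eqref{tight} now give, with a constant $C_1\ge2$,
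\begin{equation}\label{W}
2^{-3m/2}M(m,\infty)\le C_1\kappa\,W(m+1),\qquad W(m+1)\ge c2^{m/2}/\kappa .
\end{equation}

\emph{Step 2: Choice of scales.} Let $T=\lceil20\log_2(C_1\kappa)\rceil\ge40$ and $T<n\le N$. By \eqref{W}, the terms with $m<n-T$ in the definition of $W(n)$ are at most $2^{T/20}W(n-T)$. For the other terms, cover $\Lambda_m$ by $8^{m-m'}$ translates of $\Lambda_{m'}$, where $m'=n-T-1$. This bounds them by $2^{3(T+1)/2+T/20}W(n-T)$. Thus
\[
d_n=\log_2\big(W(n)/W(n-T)\big)\in[0,2T].
\]
If $N/T$ is large enough, the second bound in \eqref{W} gives
\[
\sum_{n=T+1}^Nd_n\ge T\log_2\frac{W(N-T+1)}{W(T)}\ge\frac{TN}4 .
\]
So $d_n>T/20$ for at least $N/10$ indices. For these, the maximum in $W(n)$ is attained at some $m\ge n-T$. Since $W(N+1)\le4^N$, at most $N/20$ indices have $W(n+1)>2^{40}W(n)$. We discard them, and also those with $n-T<N/100$. At least $N/40$ indices remain.

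\emph{Step 3: Thickness.} Fix a remaining $n$ and its $m$. By \eqref{tight}, with probability at least $c_1$ some cluster $\cl$ of $\Lambda_n$ has $|\cl\cap\Lambda_m|\ge M(m,n)/2$. For each $l\le m$, cover $\Lambda_m$ by a regular grid of $8^{m-l}$ boxes $z+\Lambda_l$ with $z\in\Lambda_m$. Since $\Lambda_n\subset z+\Lambda_{n+1}$, the number $|\cl\cap(z+\Lambda_l)|$ is bounded by a translate of $X(l,n+1)$, whose mean is at most
\[
2^{3l/2}W(n+1)\le2^{40}\,2^{-3(m-l)/2}M(m,n).
\]
The probability that one of these translates exceeds $t(1+m-l)$ times its mean is at most $\sum_{j\ge0}8^je^{-t(1+j)/36}$. For a large constant $t$ this is less than $c_1/2$. An $l$-cube meets boundedly many boxes of the grid, and $(1+j)2^{-3j/2}\le C2^{-4j/3}$. Hence $\cl$ is $m$-thick with probability at least $c_1/2$, for a suitable constant $A$.
\end{proof}

\section{Analysis of the cell problems}\label{sec:cell}

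\subsection{The discrete cell problem}

A function $u\colon\Z^3\to\R$ is a \emph{potential on} a cube $Q$ if $D_iu(x)=0$ for every open edge $(x,i)$ with $x\in Q$. For $a\in\R^3$ we define
\[
\Gamma(Q,a)=\sup\big\{|a\cdot(Du)_Q|:\ u\text{ potential on }Q,\ \|Du\|_Q\le1\big\},\qquad
\rho(Q)=\max_{|a|=1}\Gamma(Q,a)^2 .
\]
The number $\rho(Q)\in[0,1]$ is an inverse permittivity of $Q$. The map $\Gamma(Q,\cdot)$ is a seminorm, and $\rho(Q)\le\sum_i\Gamma(Q,e_i)^2$. A potential on $Q$ satisfies $|(Du)_{Q'}|\le\rho(Q')^{1/2}\|Du\|_{Q'}$ on every subcube. Consequently
\begin{equation}\label{sub}
\rho(Q)\le\frac1{|\DD_l(Q)|}\sum_{Q'\in\DD_l(Q)}\rho(Q'),\qquad
\|P_lDu\|_Q^2\le\|Du\|_Q^2\max_{Q'\in\DD_l(Q)}\rho(Q').
\end{equation}
We write $\rho_n=\EE\rho(Q)$ for an $n$-cube $Q$. This sequence is nonincreasing.

A random field $F$ on $\Z^3$ or $\R^3$ is \emph{stationary} if $F(\xi,y+z)=F(\tau_z\xi,y)$ for $z\in\Z^3$, where $\tau_z\xi$ is the configuration $\xi$ seen from $z$.

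\begin{proposition}[Screening by wires]\label{prop:screen}
If $\PP$ is not subcritical, then $\rho_n\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Currents.} A \emph{current} is a bounded stationary field $J\colon\Z^3\to\R^3$ with $J_i(x)=0$ whenever $(x,i)$ is closed. Let $m_q$ be the spectral measure on $[-\pi,\pi]^3$ of its charge $q=D^*J$. Define the electrostatic energy
\[
I(J)=\int_{\theta\ne0}\Big(\sum_j|e^{\ii\theta_j}-1|^2\Big)^{-1}dm_q(\theta).
\]
We claim that
\begin{equation}\label{dual}
\limsup_{|Q|\to\infty}\EE\,\Gamma(Q,\EE J)^2\le I(J).
\end{equation}
By the spectral theorem and ergodicity, $J$ has the Helmholtz decomposition $J=\EE J+F+S$. The gradient part satisfies $\EE|F|^2=I(J)$. The part $S$ is an $L^2(\PP)$-limit of fields $S^\Psi_i=\sum_jD_j^*\Psi_{ij}$, with $\Psi$ bounded, stationary and antisymmetric.

Set $\Psi$ to zero outside $Q$ and on the outermost layer of $Q$. The resulting field is supported in $Q$ and orthogonal to all gradients. Within $Q$ it differs from $S^\Psi$ only on two layers. Hence $|(S^\Psi\cdot Du)_Q|\le C_\Psi|Q|^{-1/6}\|Du\|_Q$. Potentials satisfy $J\cdot Du=0$ on $Q$, so
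\[
\Gamma(Q,\EE J)\le\|F\|_Q+\|S-S^\Psi\|_Q+C_\Psi|Q|^{-1/6}.
\]
This proves \eqref{dual}.

Suppose that $\EE J_1=1$. Then each $e_i$ is an average of four images of $\EE J$ under symmetries of the cube. Applying \eqref{dual} to the corresponding images of $J$, we get $\lim\rho_n\le3I(J)$. It remains to find currents with $\EE J_1=1$ and small energy.

\emph{Step 2: One scale.} Fix $n_0\ge1$ with $2^{n_0}\ge r_0$. Let $n\ge n_0$ and $L=2^n$. By Lemma~\ref{lem:wire} and symmetry, with probability at least $c_0/3$ some open path in $\Lambda_{n+1}$ contains vertices $x^1,\dots,x^L$ whose first coordinates are consecutive increasing integers. On this event we choose the path and the vertices by a fixed rule that depends only on the edges of $\Lambda_{n+1}$. Let $j$ be the sum over $t\le L/2$ of the unit flows along the path from $x^t$ to $x^{t+L/2}$. Then
\[
D^*j=\sum_{t>L/2}\delta_{x^t}-\sum_{t\le L/2}\delta_{x^t},\qquad\sum_xj_1(x)=L^2/4 .
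\]
Off this event put $j=0$. Let $j^z$ be the same construction centred at $z$, and put
\[
J^n=\gamma_nL^{-2}\sum_{z\in\Z^3}j^z,\qquad q^n=D^*J^n,
\]
where $\gamma_n\le12/c_0$ is chosen so that $\EE J_1^n=1$.

Let $\varphi_l$ be the convolution with itself of the uniform probability measure on $\{0,\dots,2^l-1\}^3$. It is supported in an $(l+1)$-cube, and $\varphi_l\le2^{-3l}$, $|D\varphi_l|\le C2^{-4l}$. Its Fourier transform has modulus at least $c$ for $|\theta|_\infty\le\pi2^{-l}$. Therefore every current satisfies
\begin{equation}\label{LP}
I(J)\le C\sum_{l\ge0}\big\|2^l(\varphi_l*q)(0)\big\|_2^2 .
\end{equation}
We estimate $g_{l,n}=2^l(\varphi_l*q^n)(0)$.

Let $l\le n$. At most $CL^3$ centres $z$ contribute. Each contributes at most $2^{l+1}$ charges, because its charges have distinct first coordinates. Also $\EE|q^n(0)|\le C/L$. Hence
\[
\|g_{l,n}\|_\infty\le C2^{n-l},\qquad\|g_{l,n}\|_1\le C2^{l-n}.
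\]
These bounds give almost orthogonality without any independence between scales:
\begin{equation}\label{orth}
\EE|g_{l,n}\,g_{l,n'}|\le C2^{-|n-n'|}\qquad\text{for }n,n'\ge l .
\end{equation}

Let $l>n$. Then $g_{l,n}$ has mean zero and is a sum over at most $C2^{3l}$ centres. The charges of one centre form $L/2$ dipoles of length at most $4L$. Each term is thus bounded by $C2^lL^{-2}\cdot L^22^{-4l}=C2^{-3l}$. By (A2), it is independent of all but $CL^3$ of the others. Hence
\begin{equation}\label{large}
\|g_{l,n}\|_2^2\le C2^{-3(l-n)}\qquad\text{for }l>n .
\end{equation}

\emph{Step 3: Superposition.} Let $J=\sum_{n=n_0}^Nt_nJ^n$ with $t_n\ge0$ and $\sum t_n=1$. By \eqref{LP}--\eqref{large},
\[
I(J)\le C\sum_l\sum_{n\ge l}t_n^2+C\sum_l\Big(\sum_{n<l}t_n2^{-3(l-n)/2}\Big)^2\le C\sum_nnt_n^2 .
\]
With $t_n$ proportional to $1/n$ we obtain $I(J)\le C\big(\sum_{n=n_0}^N1/n\big)^{-1}$. This tends to zero as $N\to\infty$.
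\end{proof}

\subsection{A rate at the threshold}

In this subsection the edges are again independent and $p=p_c$.

\begin{lemma}[Few crossings]\label{lem:few}
For $N\ge1$ we have $\rho_{2N}\le C\exp(-cN/\log\kappa_N)$.
\end{lemma}

\begin{proof}
Take $T$ from Proposition~\ref{prop:thick}. We may assume that $N/T$ exceeds a large constant, since otherwise the claim is trivial. Let $(n,m)$ be one of the pairs of that proposition. Let $Q$ be an $(n+h)$-cube, where $h\ge4$ is a constant to be chosen. The constants in Steps 1 and 2 do not depend on $h$.

\emph{Step 1: Thick clusters extend in all directions.} Let $V$ be the average of the matrices
\[
4^{-m}\iint(x-y)\otimes(x-y)\,d\nu_\cl(x)\,d\nu_\cl(y)
\]
over the $m$-thick clusters of $\Lambda_n$, with $V=0$ if there is none. Then $V$ is bounded. As $m$ is large, thickness implies that $|x-y|\ge c2^m$ on a set of $\nu_\cl\otimes\nu_\cl$-measure at least $1/2$. By symmetry, $\EE V=v\,\mathrm{Id}$ with $v\ge c$.

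For $Q'\in\DD_{m+2}(Q)$ with lowest corner $y$, put $z=y+2^{m+1}(1,1,1)$, so that $z+\Lambda_m\subset Q'$. Let $V_{Q'}$ be the translate of $V$ by $z$ if $z+\Lambda_n\subset Q$, and zero otherwise. The second case concerns a fraction at most $C2^{-h}$ of the cubes. Each $V_{Q'}$ is independent of all but a fraction $C2^{-3h}$ of the others. Let $G$ be the event that the average of the $V_{Q'}$ is at least $\frac v2\mathrm{Id}$. For large $h$, Chebyshev's inequality gives $\PP(G)\ge1/2$.

\emph{Step 2: Gain on $G$.} Let $u$ be a potential on $Q$. Put $b=(Du)_Q$ and $w(x)=u(x)-b\cdot x$. For $x,y$ in the support of one of the translated measures $\nu_\cl$ we have $u(x)=u(y)$, and hence
\[
|b\cdot(x-y)|^2\le C2^m|b|\,|w(x)-w(y)| .
\]
Set $\lambda_i=(1-2^{-1/6})2^{-i/6}$ for $i\ge0$, so that $\sum\lambda_i=1$. Set $P_l=P_0$ for $l<0$. Lemma~\ref{lem:trace} with $\alpha=4/3$ gives
\[
b\cdot V_{Q'}b\le C|b|\sum_i\lambda_i\|P_{m+2-i}Du-b\|_{Q'} .
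\]
We average over $Q'$ and use Jensen's inequality. On $G$ this yields
\[
c|b|^2\le\sum_i\lambda_i\|P_{m+2-i}Du-b\|_Q^2=\sum_i\lambda_i\|P_{m+2-i}Du\|_Q^2-|b|^2 .
\]
Let $Y_l=\max_{Q'\in\DD_l(Q)}\rho(Q')$ for $l\ge0$, and $Y_l=1$ for $l<0$. We use the second inequality of \eqref{sub} on $G$ and the first one off $G$, and find
\begin{equation}\label{gain}
\rho(Q)\le(1-c\,\mathbf 1_G)\sum_i\lambda_iY_{m+2-i}.
\end{equation}

\emph{Step 3: Removal of the maxima.} Let $a_l=\|\rho(Q')\|_2$ for an $l$-cube $Q'$, and $a_l=1$ for $l<0$. By \eqref{sub}, this sequence is nonincreasing. Let $l=m+2-i$ and $j=n+h-l\ge h-2$. We claim that
\[
Y_l\le a_{l-2j}(1+U_l)\qquad\text{with }U_l\ge0,\quad\|U_l\|_2\le2^{-3j/2}.
\]
This is trivial if $l-2j<0$. Otherwise \eqref{sub} bounds $\rho$ on each $l$-cube by an average over $2^{6j}$ independent $(l-2j)$-cubes. This average has mean at most $a_{l-2j}$ and variance at most $2^{-6j}a_{l-2j}^2$. Adding the variances of the $2^{3j}$ cubes of $\DD_l(Q)$ proves the claim.

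Put $n^-=n-3T-2h$. Then $l-2j\ge n^--3i$. We take the $L^2$-norm in \eqref{gain} and fix $h$ large. With a constant $\delta>0$, we get
\[
a_{n+h}\le(1-\delta)\sum_i\lambda_ia_{n^--3i}.
\]

\emph{Step 4: Iteration.} Choose $\beta>0$ with $\sum\lambda_i2^{3\beta i}\le1+\delta$. Put $\tilde a_l=\sup_{i\ge0}2^{-\beta i}a_{l-i}$. This sequence is nonincreasing, $\rho_l\le\tilde a_l\le1$, and
\[
\tilde a_{n+h}=\max(a_{n+h},2^{-\beta}\tilde a_{n+h-1})\le\max(1-\delta^2,2^{-\beta})\,\tilde a_{n^-}.
\]
Among the indices $n$ of Proposition~\ref{prop:thick}, we can choose at least $cN/T$ with mutual distance at least $3T+3h$. Hence $\rho_{2N}\le\tilde a_{N+h}\le e^{-cN/T}$.
\end{proof}

\begin{lemma}[Many crossings]\label{lem:many}
For $N\ge1$ we have $\rho_{2N}\le CN^2\kappa_N^{-1/4}$.
\end{lemma}

\begin{proof}
We may assume that $\kappa=\kappa_N$ is large. Choose $n\le N$ with $\|Z_n\|_2=\kappa-2$, and put $L=2^n$. Since $\kappa\le CL^2$, there is $r=2^l\ge1$ with $\kappa^{1/8}\le L/r\le2\kappa^{1/8}$.

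\emph{Step 1: A likely connection.} Partition $\Z^3$ into a grid of $l$-cubes. Consider the pairs $(B,B')$ of such cubes in which $B$ meets $\Lambda_n$ and $B'$ meets $\partial\Lambda_{n+1}$. There are at most $C\kappa^{3/4}$ pairs. Let $Z(B,B')$ be the maximal number of edge-disjoint open paths in $\Lambda_{n+1}$ from $B$ to $B'$. Since $Z_n\le\sum Z(B,B')$, one pair has $\|Z(B,B')\|_2\ge c\kappa^{1/4}$. By (F1),
\begin{equation}\label{likely}
\PP(Z(B,B')=0)\le C\kappa^{-1/4}.
\end{equation}
Here $B'=B+z$ with $L/2\le|z|_\infty\le4L$.

\emph{Step 2: Short circuit in direction $z$.} Let $S\subset\Lambda_{n+2}$ be an $(l+2)$-cube that contains the $r$-neighbourhood of $B$. Let $u$ be a potential on a $2N$-cube $Q$ with $\|Du\|_Q\le1$. Define
\[
\Delta(x)=(u)_{x+z+S}-(u)_{x+S}\qquad\text{if }x+\Lambda_{n+2}\subset Q,
\]
and $\Delta(x)=0$ otherwise. Writing each difference $u(y+z)-u(y)$ as a sum along a shortest lattice path, we get
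\[
\|\Delta\|_Q\le CL,\qquad|(\Delta)_Q-z\cdot(Du)_Q|\le CL(L4^{-N})^{1/2}\le CL\kappa^{-1/4}.
\]
Suppose that $x+\Lambda_{n+2}\subset Q$ and that the translate by $x$ of $\{Z(B,B')\ge1\}$ occurs. Then $u$ is constant on the connecting path. This path has $r$ vertices in $x+S$ on which one coordinate takes distinct values, and the same holds in $x+z+S$. Lemma~\ref{lem:trace} with $\alpha=1$ and $A=4$ applies to the uniform measures on these two sets. It gives
\[
|\Delta(x)|\le CrN\big(\|Du\|_{x+S}+\|Du\|_{x+z+S}\big).
\]
Let $\beta$ be the fraction of $x\in Q$ for which the translated event fails. Then $|(\Delta)_Q|\le C(rN+L\beta^{1/2})$. Together with \eqref{likely}, this shows
\[
\EE\,\Gamma(Q,z/L)^2\le CN^2\kappa^{-1/4}.
\]
The same argument applies to all images of $z$ under symmetries of the cube. Each vector $2|z|_\infty e_i$ is a difference of two such images, and the lemma follows.
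\end{proof}

\begin{proposition}[Rate of screening]\label{prop:rate}
At $p=p_c$ we have $\rho_n\le Ce^{-c\sqrt n}$. If in addition
\begin{equation}\label{hyp}
\sup_n\PP_{p_c}(Z_n\ge1)<1,
\end{equation}
then $\rho_n\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:few} if $\log\kappa_N\le\sqrt N$, and Lemma~\ref{lem:many} otherwise. Under \eqref{hyp}, the sequence $\kappa_N$ is bounded by (F1).
\end{proof}

\subsection{Cell problems for the subcritical medium}\label{sec:corr}

Let $\PP$ be subcritical. For a stationary field $F$ on $\R^3$, write $\langle F\rangle=\EE\int_{[-1/2,1/2]^3}F$ and $F_\eta=F(\cdot/\eta)$. If $\langle|F|^s\rangle<\infty$ with $1\le s<\infty$, the ergodic theorem gives $F_\eta\weak\langle F\rangle$ in $L^s_{\rm loc}$, almost surely. We shall apply it to countably many fields only.

We first collapse each conductor to a point. Let $\chi_\cl$ be the indicator of $\Sigma_\cl+[-\frac18,\frac18]^3$, convolved with a fixed radial mollifier of radius $1/16$. These functions have disjoint supports, and $\chi_\cl=1$ near $\Sigma_\cl$. With the barycentre $y_\cl$ of $\cl$, put
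\[
\Phi(y)=y-\sum_\cl\chi_\cl(y)(y-y_\cl),\qquad F^k=\nabla\Phi_k,\qquad B^k=F^{k+1}\times F^{k+2},
\]
with indices modulo $3$. The fields $\Phi-\mathrm{id}$, $F^k$ and $B^k$ are smooth and stationary, and all their moments are finite. By the Borel--Cantelli lemma, $\Phi-\mathrm{id}$ and $F^k$ are almost surely $O(\log|y|)$ at infinity. Both $F^k$ and $B^k$ vanish on $\Sigma$. Both have mean $e_k$, since they differ from $e_k$ by the gradient, respectively the curl, of a stationary field.

For $\theta\in C_c^\infty(\R^3)$, put $\theta^\eta(x)=\theta(\eta\Phi(x/\eta))$. Then $\theta^\eta\to\theta$ uniformly, with supports eventually in any given neighbourhood of $\operatorname{supp}\theta$. The gradient $\nabla\theta^\eta$ vanishes on $\eta\Sigma$, is bounded in $L^4$, and is $O(|\log\eta|)$ in $L^\infty$. For $\phi\in C_c^\infty(\R^3;\C^3)$, the pull-back $T_\eta\phi$ and its curl are
\begin{equation}\label{pull}
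T_\eta\phi=\sum_k(\phi_k)^\eta F^k_\eta,\qquad\curl T_\eta\phi=\sum_k\big((\curl\phi)_k\big)^\eta B^k_\eta .
\end{equation}
Thus $T_\eta\phi=0$ on $\eta\Sigma$, and $T_\eta\phi\weak\phi$ in $H(\curl,\R^3)$.

In the Hilbert space of real stationary fields with $\langle|F|^2\rangle<\infty$, define
\[
\mathcal G=\overline{\{\nabla w:\ \nabla w=0\text{ on }\Sigma\}},\qquad
\mathcal R=\overline{\{\curl A:\ A=0\text{ on }\Sigma\}},
\]
where $w$, $\nabla w$, $A$ and $\curl A$ are stationary and square integrable. Let $E^k$ be the orthogonal projection of $F^k$ onto $\mathcal G^\perp$, and $H^k$ that of $B^k$ onto $\mathcal R^\perp$. By (A1) their Gram matrices are scalar, so we can define $\eps_\eff$ and $\mu_\eff$ by
\begin{equation}\label{coef}
\langle E^k\cdot F^l\rangle=\langle E^k\cdot E^l\rangle=\eps_\eff\,\delta_{kl},\qquad
\langle H^k\cdot B^l\rangle=\langle H^k\cdot H^l\rangle=\mu_\eff^{-1}\delta_{kl}.
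\end{equation}
Since $\langle E^k\rangle=\langle H^k\rangle=e_k$, we have $1\le\eps_\eff<\infty$ and $0<\mu_\eff\le1$.

\begin{lemma}[Properties of the cell solutions]\label{lem:corr}
\textup{i)} Almost surely, $\int E^k\cdot\nabla v=0$ and $\int H^k\cdot\curl A=0$ for all compactly supported $v\in H^1(\R^3)$ and $A\in H(\curl,\R^3)$ with $\nabla v=A=0$ on $\Sigma$.

\textup{ii)} For all $n$ we have $\eps_\eff\ge1/(2\rho_n)$.
\end{lemma}

\begin{proof}
i) Fix a ball of integer radius around $0$ and one of the finitely many possible shapes of $\Sigma$ in it. Take $v$ from a countable dense set of real functions that are supported in the ball and whose gradient vanishes on this shape. Let $\Theta$ be a bounded random variable that is zero unless $\Sigma$ has this shape. Then $w(\xi,y)=\sum_z\Theta(\tau_z\xi)v(y-z)$ satisfies $\nabla w\in\mathcal G$. Hence
\[
0=\langle E^k\cdot\nabla w\rangle=\EE\Big[\Theta\int E^k\cdot\nabla v\Big].
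\]
As $\Theta$ is arbitrary, the first claim follows. The proof for $H^k$ is the same.

ii) Let $u=\Phi_1+w$, with $w$ as in the definition of $\mathcal G$. This function is constant on each $\Sigma_\cl$. Its values on $\Z^3$ form a potential on every cube, and $\EE Du=e_1$. The box between $x+K$ and $x+e_i+K$ has length $1/2$ and cross-section of area $1/4$. So $|D_iu(x)|^2$ is at most twice the integral of $|\nabla u|^2$ over this box. The boxes do not overlap. For an $n$-cube $Q$ we get
\[
1\le\EE|(Du)_Q|\le\EE\big[\rho(Q)^{1/2}\|Du\|_Q\big]\le\big(2\rho_n\langle|\nabla u|^2\rangle\big)^{1/2}.
\]
The infimum of $\langle|\nabla u|^2\rangle$ over $w$ is $\eps_\eff$.
\end{proof}

\begin{lemma}[Convergence of products]\label{lem:prod}
Almost surely the following holds. If $W^\eta\weak W$ in $H(\curl,\R^3)$ and $W^\eta=0$ on $\eta\Sigma$, then, in the sense of distributions,
\[
W^\eta\cdot E^k_\eta\to\eps_\eff W_k,\qquad\curl W^\eta\cdot H^k_\eta\to\mu_\eff^{-1}(\curl W)_k .
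\]
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(\R^3)$ and open balls with $\operatorname{supp}\theta\subset U'\subset\subset U$. Constants may depend on these, but not on the sequence $W^\eta$.

\emph{Step 1: A decomposition adapted to the conductor.} Write $W^\eta=A^\eta+\nabla\psi^\eta$ with
\[
A^\eta=(1-\Delta)^{-1}(W^\eta+\curl\curl W^\eta),\qquad\psi^\eta=-(1-\Delta)^{-1}\operatorname{div}W^\eta .
\]
Both maps are bounded from $H(\curl)$ to $H^1$. By Rellich's theorem, $A^\eta$ and $\psi^\eta$ converge in $L^4(U)$, and their limits have norm at most $C\|W\|_{H(\curl)}$.

The sets $\Sigma_\cl$ have uniformly Lipschitz boundaries, since only finitely many local shapes occur. They therefore admit $H^1$-extension operators with a uniform bound \cite[Chapter VI]{Stein}. Chaining along the bars shows that their Poincar\'e constants are at most $C|\cl|$.

Consider the clusters for which $\eta\operatorname{supp}\chi_\cl$ meets $U'$. For small $\eta$, these supports lie in $U$. On $\eta\Sigma_\cl$ we subtract from $\psi^\eta$ its mean value. We then extend the result and multiply by $\chi_\cl(\cdot/\eta)$. This gives $\zeta_\cl$ with $\nabla\zeta_\cl=\nabla\psi^\eta=-A^\eta$ on $\eta\Sigma_\cl$ and, by scaling,
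\[
\int|\nabla\zeta_\cl|^2\le C|\cl|^2\int_{\eta\Sigma_\cl}|A^\eta|^2 .
\]
The stationary function $\sum_\cl|\cl|^2\mathbf 1_{\Sigma_\cl}$ is square integrable. By Cauchy--Schwarz and the ergodic theorem, $\zeta^\eta=\sum\zeta_\cl\in H^1_0(U)$ therefore satisfies $\limsup\|\zeta^\eta\|_{H^1}\le C\|W\|_{H(\curl)}$.

Put $\tilde A^\eta=A^\eta+\nabla\zeta^\eta$ and $v^\eta=\psi^\eta-\zeta^\eta$. Then $W^\eta=\tilde A^\eta+\nabla v^\eta$, both terms vanish on $U'\cap\eta\Sigma$, and
\[
\limsup_{\eta\to0}\big(\|\tilde A^\eta\|_{L^2(U)}+\|v^\eta\|_{L^4(U)}\big)\le C\|W\|_{H(\curl)} .
\]

\emph{Step 2: Identification of the limits.} After rescaling, Lemma~\ref{lem:corr} i) applies to $\theta^\eta v^\eta$ and $\theta\tilde A^\eta$. It gives
\begin{align*}
\int\theta^\eta W^\eta\cdot E^k_\eta&=\int(\theta^\eta\tilde A^\eta-v^\eta\nabla\theta^\eta)\cdot E^k_\eta,\\
\int\theta\curl W^\eta\cdot H^k_\eta&=-\int(\nabla\theta\times\tilde A^\eta)\cdot H^k_\eta .
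\end{align*}
So both products, tested with $\theta$, are asymptotically bounded by $C\|W\|_{H(\curl)}$. We apply this bound to $W^\eta-T_\eta\phi$, whose weak limit is $W-\phi$. For the sequence $T_\eta\phi$ the lemma holds by \eqref{pull}, \eqref{coef} and the ergodic theorem. Finally, let $\phi\to W$ in $H(\curl,\R^3)$.
\end{proof}

\section{Derivation of the effective system}\label{sec:eff}

For subcritical $\PP$, let $\hat\eps$ and $\hat\mu$ be equal to $\eps_\eff$ and $\mu_\eff$ in $R$, and equal to $1$ in $\Omega\setminus R$.

\begin{theorem}[Dielectric or mirror]\label{thm:main}
Let $\PP$ satisfy \textup{(A1)--(A2)}. For almost every configuration, the following holds for all data as in Section~\ref{sec:geo} and every sequence of solutions of \eqref{max} with $\eta\to0$ and \eqref{weak}.
\begin{itemize}
\item[\textup{i)}] If $\PP$ is subcritical, then $E$ and $\hat H=\hat\mu^{-1}H$ solve
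\begin{equation}\label{diel}
\curl E=\ii\omega\hat\mu\hat H,\qquad\curl\hat H=-\ii\omega\hat\eps E+f\qquad\text{in }\Omega .
\end{equation}
\item[\textup{ii)}] If $\PP$ is not subcritical, then
\begin{equation}\label{mirror}
\curl E=\ii\omega H\ \text{ in }\Omega,\quad\curl H=-\ii\omega E+f\ \text{ in }\Omega\setminus\overline R,\quad E=H=0\ \text{ in }R .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
In both cases we can pass to the weak limit in \eqref{far} on $\Omega$, and in \eqref{amp} on $\Omega\setminus\overline R$.

\emph{Step 1: Amp\`ere's law in case i).} Along a subsequence, $E^\eta\cdot F^k_\eta\weak\tilde E_k$ and $H^\eta\cdot B^k_\eta\weak\tilde H_k$ in $L^{3/2}_{\rm loc}(\Omega)$. Test \eqref{amp} with $T_\eta\phi$, where $\phi\in C_c^\infty(\Omega;\C^3)$. By \eqref{pull}, the limit reads
\[
\curl\tilde H=-\ii\omega\tilde E+f\qquad\text{in }\Omega .
\]
In $\Omega\setminus\overline R$, the pair $(E^\eta-E,H^\eta-H)$ solves the homogeneous vacuum equations. By interior regularity it converges to zero strongly in $L^2_{\rm loc}$. Hence $\tilde E=E$ and $\tilde H=H$ there.

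\emph{Step 2: Material laws in case i).} Let $\theta\in C_c^\infty(R)$, and let $w$ and $A$ be as in the definitions of $\mathcal G$ and $\mathcal R$. The fields $\nabla(\eta\theta^\eta w_\eta)$ and $\eta\theta A_\eta$ vanish on $\Sigma_\eta$. Testing \eqref{amp} with them gives
\[
\int\theta^\eta E^\eta\cdot(\nabla w)_\eta=O(\eta|\log\eta|),\qquad\int\theta H^\eta\cdot(\curl A)_\eta=O(\eta).
\]
We approximate $F^k-E^k\in\mathcal G$ and $B^k-H^k\in\mathcal R$ by fixed sequences of fields $\nabla w$ and $\curl A$. It follows that $E^\eta\cdot(F^k-E^k)_\eta$ and $H^\eta\cdot(B^k-H^k)_\eta$ tend to zero as distributions in $R$. Now apply Lemma~\ref{lem:prod} to $\chi E^\eta$, with cut-off functions $\chi\in C_c^\infty(R)$. We obtain $\tilde E=\eps_\eff E$ and $\tilde H=\mu_\eff^{-1}H$ in $R$. As $\partial R$ is a null set, \eqref{diel} follows.

\emph{Step 3: Discretization in case ii).} Let $\theta\in C_c^\infty(R)$, and let $V^\eta$ be the real or imaginary part of $\theta E^\eta$. This sequence is bounded in $H(\curl,\R^3)$ and vanishes on $\eta\Sigma$. We shall prove $\int V^\eta\to0$. This gives $E=0$ in $R$, and then $H=0$ by Faraday's law. For $x\in\Z^3$, set
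\[
\mathsf V_i(x)=\frac1{|K|}\int_K\int_0^1V_i^\eta\big(\eta(x+y+te_i)\big)\,dt\,dy,\qquad
\mathsf c=(D_i\mathsf V_j-D_j\mathsf V_i)_{i<j}.
\]
Then $\mathsf V_i(x)=0$ if $(x,i)$ is open. Jensen's inequality and Stokes' theorem, applied first to smooth approximations of $V^\eta$, give
\begin{equation}\label{disc}
\eta^3\sum_x|\mathsf V(x)|^2\le C,\qquad\eta^3\sum_x|\mathsf c(x)|^2\le C\eta^2 .
\end{equation}
Moreover, $\eta^3\sum_x\mathsf V_1(x)=\int V_1^\eta g_\eta$, where $g(y_2,y_3)$ is the $\Z^2$-periodic extension of $4\cdot\mathbf 1_{[-1/4,1/4]^2}$. The periodic field $(g-1)e_1$ is divergence free with mean zero. It is thus the curl of a periodic field $b\in L^2_{\rm loc}$, and
\[
\int V_1^\eta(g_\eta-1)=\eta\int\curl V^\eta\cdot b_\eta=O(\eta).
\]
The other components are treated in the same way. Hence
\begin{equation}\label{mean}
\int V^\eta=\eta^3\sum_x\mathsf V(x)+O(\eta).
\end{equation}

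\emph{Step 4: Vanishing of the field in case ii).} Fix $n$ and let $Q$ be an $n$-cube. The edges $(x,i)$ with $x\in Q$ form the grid $Q$ together with pendant edges. A field on these edges that vanishes on the open ones and has zero circulation around all faces of the grid is therefore the gradient of a potential on $Q$.

Let $Du$ be the orthogonal projection of $\mathsf V|_Q$ onto the gradients of potentials. The spaces are finite dimensional, and there are finitely many configurations in $Q$. Hence $\|\mathsf V-Du\|_Q\le C_n\|\mathsf c\|_Q$, and
\[
|(\mathsf V)_Q|\le\rho(Q)^{1/2}\|\mathsf V\|_Q+C_n\|\mathsf c\|_Q .
\]
Let $U\supset\overline R$ be an open ball of integer radius around $0$. We sum over the cubes of a fixed grid that meet $\eta^{-1}U$. By (A2) and the ergodic theorem, $\eta^3\sum_Q|Q|\rho(Q)\to|U|\rho_n$ almost surely. With \eqref{disc}, \eqref{mean} and Cauchy--Schwarz, we find
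\[
\limsup_{\eta\to0}\Big|\int V^\eta\Big|\le C\rho_n^{1/2},
\]
where $C$ does not depend on $n$. Proposition~\ref{prop:screen} concludes the proof.
\end{proof}

\begin{corollary}[Convergence with damping]\label{cor:damp}
Let $\operatorname{Im}\omega>0$. Then \eqref{max} has a unique solution with $E^\eta\in H_0(\curl,\Omega)$. Almost surely, the whole family satisfies \eqref{weak}, and the limit is the unique solution with $E\in H_0(\curl,\Omega)$ of \eqref{diel} or \eqref{mirror}, respectively. If $\PP$ is not subcritical, both fields converge strongly in $L^2(\Omega)$.
\end{corollary}

\begin{proof}
Let $X_\eta$ and $X_0$ be the subspaces of $H_0(\curl,\Omega)$ of fields that vanish on $\Sigma_\eta$ and on $R$. The problem is to find $E^\eta\in X_\eta$ with $a(E^\eta,\phi)=\ii\omega\int f\cdot\bar\phi$ for all $\phi\in X_\eta$, where
\[
a(E,\phi)=\int_\Omega\curl E\cdot\curl\bar\phi-\omega^2E\cdot\bar\phi .
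\]
This form is coercive, since
\[
-\operatorname{Im}\big(\bar\omega\,a(E,E)\big)=\operatorname{Im}\omega\int_\Omega\big(|\curl E|^2+|\omega|^2|E|^2\big).
\]
The forms of the two limit problems are coercive for the same reason. Lax--Milgram gives unique solvability and a uniform bound, and Theorem~\ref{thm:main} identifies the limit. In case ii) we have $E\in X_0\subset X_\eta$. Hence
\[
a(E^\eta-E,E^\eta-E)=\ii\omega\int f\cdot\overline{(E^\eta-E)}-a(E,E^\eta-E)\to0. \qedhere
\]
\end{proof}

\section{Discussion of examples}\label{sec:ex}

\subsection{Independent bars}

\begin{theorem}[Behaviour at the percolation threshold]\label{thm:bern}
Let the edges be open independently with probability $p$. The effective system is \eqref{diel} for $p<p_c$, and it is \eqref{mirror} for $p\ge p_c$. There is $c>0$ such that
\[
\eps_\eff(p)\ge c\exp\Big(c\sqrt{|\log(p_c-p)|}\Big)\qquad\text{for all }p<p_c .
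\]
If \eqref{hyp} holds, then $\eps_\eff(p)\ge c(p_c-p)^{-c}$.
\end{theorem}

\begin{proof}
For $p<p_c$ the law is subcritical \cite{AB,Me}. For $p\ge p_c$ it is not, by (F2) and monotonicity. Theorem~\ref{thm:main} gives the first statement. For an $n$-cube $Q$, the variable $\rho(Q)\in[0,1]$ depends on $3\cdot8^n$ edges. Lemma~\ref{lem:corr} ii) and the standard coupling give
\[
\frac1{2\eps_\eff(p)}\le\rho_n(p)\le\rho_n(p_c)+3\cdot8^n(p_c-p).
\]
Choose $n=\lfloor\frac14|\log_2(p_c-p)|\rfloor$ and apply Proposition~\ref{prop:rate}.
\end{proof}

At $p=p_c$, all components of $\Sigma$ are bounded \cite{Lean,OA}, and they are separated by gaps of width at least $1/2$. This medium has no infinite conducting path, yet it homogenizes to a perfect mirror.

The damped response is also continuous at the threshold. Let $\operatorname{Im}\omega>0$, and let $E_p\in H_0(\curl,\Omega)$ solve \eqref{diel}. Coercivity bounds $E_p$ in $H(\curl,\Omega)$, and it bounds $\eps_\eff(p)\int_R|E_p|^2$. As $p\uparrow p_c$, every weak limit therefore lies in $X_0$. Testing with $X_0$ shows that it solves \eqref{mirror}.

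\subsection{Dependent bars}

Let $\PP_j$ be subcritical laws that converge on cylinder events to a law $\PP$ that is not subcritical, all of them satisfying (A1)--(A2). Then $\eps_\eff(\PP_j)\to\infty$. Indeed, $\rho_n(\PP_j)\to\rho_n(\PP)$ for each $n$, and we can use Lemma~\ref{lem:corr} ii) and Proposition~\ref{prop:screen}.

For example, occupy the vertices independently, and open an edge when both its ends are occupied. This law is subcritical exactly below the site percolation threshold \cite{AB,Me}. The medium is a mirror at and above that threshold, and its permittivity diverges as the threshold is approached from below.

\subsection{Finite contrast}

The estimates also apply to the classical two-component resistor network. Give the open edges conductance $\lambda\ge1$ and the closed edges conductance $1$. The effective conductivity $\sigma(\lambda)$ is the infimum of the expected energy per vertex over all $u$ for which $u(x)-x_1$ is stationary and square integrable.

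\begin{corollary}[Conductivity at the threshold]
For independent edges with $p=p_c$, we have $\sigma(\lambda)\ge c\exp(c\sqrt{\log\lambda})$.
\end{corollary}

\begin{proof}
Let $\mathcal E$ be the energy per vertex of $u$ on an $n$-cube $Q$. On each cluster formed by the open edges $(x,i)$ with $x\in Q$, replace $u$ by one of its values. This gives a potential on $Q$ that differs from $u$ by at most $C8^n(\mathcal E/\lambda)^{1/2}$. Hence
\[
|(Du)_Q|\le\big(\rho(Q)^{1/2}+C8^n\lambda^{-1/2}\big)\mathcal E^{1/2}.
\]
Taking expectations, we get $1/\sigma(\lambda)\le C(\rho_n+64^n/\lambda)$. Choose $n=\lfloor\frac17\log_2\lambda\rfloor$ and apply Proposition~\ref{prop:rate}.
\end{proof}

\end{document}
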